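# The ranks of string groups generated by involutions for the alternating groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anzanello, Fernandes and Spiga bounded the rank of a string group generated by involutions for Alt(n) by ⌊3(n−1)/5⌋. They suggested that the true maximum is one less when n ≡ 2, 3 (mod 5). We prove this for all n ≥ 13 and determine all ranks that occur. We also show that every example of rank greater than n/2 is obtained by gluing smaller examples at single points, and we count the examples of maximal rank asymptotically.

## 1. Introduction

A *string group generated by involutions* (SGGI) *of rank* $r$ for a group $G$ is an independent generating sequence $(\rho_0,\dots,\rho_{r-1})$ of involutions of $G$ such that $\rho_i\rho_j=\rho_j\rho_i$ whenever $|i-j|>1$. The SGGIs with the intersection property are the string C-groups, which correspond to abstract regular polytopes.

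**Previous results.** For $n\ge12$, Cameron, Fernandes, Leemans and Mixer [3] proved that the maximal rank of a string C-group for $\mathrm{Alt}(n)$ is $\lfloor (n-1)/2\rfloor$. Fernandes and Leemans [6] proved that, for $n\ge 12$, there are such string C-groups of every rank from $3$ to $\lfloor (n-1)/2\rfloor$.

For general SGGIs the best known result is due to Anzanello, Fernandes and Spiga [1]: for $n\ge9$ the rank is at most $\lfloor 3(n-1)/5\rfloor$, and this is attained when $n\equiv0,1,4\pmod 5$. Their proof uses the classification of finite simple groups and machine computation. For $n\equiv2,3\pmod5$ they gave examples of rank $\lfloor(3n-8)/5\rfloor$ and suggested, on computational evidence, that this is the maximum.

**New results.** Let $\mathcal D=\{0,2,4,5,6,\dots\}$ be the additive monoid generated by $2$ and $5$.

**Theorem 1.** *Let $n\ge13$. Then $\mathrm{Alt}(n)$ has an SGGI of rank $r$ if and only if $r\ge3$ and $3(n-1)-5r\in\mathcal D$. Equivalently, the ranks are exactly $3,4,\dots,\mu(n)$, where*
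$$\mu(n)=\begin{cases}\lfloor 3(n-1)/5\rfloor& \text{if } n\equiv0,1,4\pmod 5,\\ \lfloor (3n-8)/5\rfloor& \text{if } n\equiv2,3\pmod 5.\end{cases}$$

We deduce this from a structure theorem, whose terms are defined in Section 2.

**Theorem 2.** *Let $n\ge13$ and $r>n/2$. The SGGIs of rank $r$ for $\mathrm{Alt}(n)$ are exactly the strings of degree $n$ and rank $r$ that are joins of two or more even, minimal, indecomposable strings. If $\delta=3(n-1)-5r$, then all but at most $\delta/2+2$ of the factors are isomorphic to*
$$\mathsf B=\big((1\,2)(3\,4),\ (2\,3)(4\,5),\ (3\,4)(5\,6)\big).$$

**Theorem 3.** *Let $N(n)$ be the number of SGGIs of maximal rank for $\mathrm{Alt}(n)$, up to conjugation in $\mathrm{Sym}(n)$. Put $a=1,0,4,3,2$ according as $n\equiv0,1,2,3,4\pmod5$. If $a=0$ and $n\ge16$, then $N(n)=4$. If $a>0$, then*
$$N(n)=\frac4{a!}\Big(\frac n5\Big)^a+O(n^{a-1}).$$

We do not treat $n\le12$. For $n\le 11$ the maximal rank is given by the main theorem of [1]. The degree $12$ lies in the range $n\le18$ where the authors of [1] computed the maximal rank by machine.

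Our proofs use neither the results of [1], nor the classification of finite simple groups, nor a computer. We use [6] only for the existence of ranks below $(n-1)/2$. The only other non-elementary ingredient is a classical theorem of Jordan. Call a permutation *small* if it is even, is not the identity, and moves at most five points. Thus it is a 3-cycle, a 5-cycle or a double transposition.

**Jordan's theorem** [5, Theorems 3.3A and 3.3E, Example 3.3.1]. *A primitive group of degree $n\ge9$ containing a small permutation contains $\mathrm{Alt}(n)$.*

## 2. Strings, base points and joins

Permutations act on the right, and $\operatorname{supp}K$ is the set of points moved by $K$.

A *string* on a finite set $\Omega$ is a nonempty sequence $\Gamma=(\rho_0,\dots,\rho_{r-1})$ of involutions in $\mathrm{Sym}(\Omega)$ that generates a **transitive** group $G$ and satisfies $\rho_i\rho_j=\rho_j\rho_i$ for $|i-j|>1$. Its *degree* is $n=|\Omega|$, its *rank* is $r$, and its *defect* is
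$$\delta(\Gamma)=3(n-1)-5r.$$
Two strings are *isomorphic* if they differ by a relabelling of the points. The *dual* of $\Gamma$ is the reversed sequence. An *$i$-edge* is a 2-cycle of $\rho_i$.

We write $G_k=\langle\rho_i:i\ne k\rangle$ and $G_{<k}=\langle\rho_i:i<k\rangle$, and define $G_{\le k}$, $G_{>k}$, $G_{\ge k}$ similarly. The string is

- *even* if every $\rho_i$ is even (this forces $r\ge2$);
- *independent* if $G_k\neq G$ for all $k$;
- *minimal* if $G_k$ is intransitive for all $k$.

So an SGGI for $\mathrm{Alt}(n)$ is an independent string generating $\mathrm{Alt}(n)$. A *left root* of $\Gamma$ is a point moved only by $\rho_0$. A *right root* is a point moved only by $\rho_{r-1}$.

The group $G_{>k}$ centralizes $G_{<k}$, so it permutes the $G_{<k}$-orbits. We call the images of a $G_{<k}$-orbit under $G_{>k}$ its *translates*. They are isomorphic $G_{<k}$-sets. We use three elementary facts.

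- **(F1)** A permutation that centralizes a group $K$ and fixes a point $y$ fixes the orbit $y^K$ pointwise.
- **(F2)** Suppose $K$ induces the full symmetric group on an orbit of size at least $3$. Then a permutation that centralizes $K$ and preserves this orbit fixes it pointwise.
- **(F3)** If $|y^{G_{<i}}|=i+1$ for all $i\le k$, then $G_{<k}$ induces the full symmetric group on $y^{G_{<k}}$. This follows by induction on $k$.

### Base points

Given $x\in\Omega$, put $O_k=x^{G_{<k}}$. We call $x$ a *base point* if
$$\{x\}=O_0\subsetneq O_1\subsetneq\dots\subsetneq O_r=\Omega .$$

**Lemma 2.1.**

*(a) A left root $x$ of a minimal string is a base point, and $G_{>k}$ fixes $O_k$ pointwise for every $k$.*

*(b) If $G$ is primitive and $t$ is least such that $G_{<t}$ is transitive, then the string $(\rho_0,\dots,\rho_{t-1})$ has a base point.*

*Proof.* (a) By (F1), $G_{>k}$ fixes $O_k$ pointwise. So for $k<r$ the set $O_k$ is a $G_k$-orbit. It is not $\Omega$, so $\rho_k$ does not preserve it.

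(b) Start with a point $x$ moved by $\rho_0$. Suppose that $O_0\subsetneq\dots\subsetneq O_k$, where $1\le k<t$. If $\rho_k$ preserved every translate of $O_k$, these translates would form a nontrivial block system for $G$. So $\rho_k$ fails to preserve $O_kg$ for some $g\in G_{>k}$. Replacing $x$ by $xg$ replaces $O_i$ by $O_ig$ for all $i\le k$, and gives $O_k\subsetneq O_{k+1}$. Continue inductively. ∎

For a $G_{\le k}$-invariant set $X$, let $d_k(X)$ be the number of $G_{<k}$-orbits in $X$ minus the number of $G_{\le k}$-orbits in $X$. Put $d_k=d_k(\Omega)$. Then $d_0(X)$ is the number of $0$-edges in $X$. Every $G_{<j}$-orbit $X$ satisfies
$$|X|=1+\sum_{k<j}d_k(X).$$
In particular $n=1+\sum_k d_k$. If $x$ is a base point, then $d_k(O_j)\ge1$ for $k<j$, and so all $d_k\ge1$.

Our method is to examine the first index at which $d_k=1$.

**Lemma 2.2.** *Let $\Gamma$ have a base point, and suppose that $j$ is the least index with $d_j=1$. Put*
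$$P=O_j,\qquad W=O_{j+1},\qquad Q=W\setminus P,$$
*and let $s$ be the number of $G_{<j}$-orbits outside $W$.*

*(a) The set $Q$ is a $G_{<j}$-orbit. Every $G_{<j}$-orbit outside $W$ is preserved by $\rho_j$ and is a translate of $P$ or of $Q$. Moreover $s=\sum_{k>j}d_k\ge r-j-1$.*

*(b) If $G_{>j}$ preserves $P$, then $d_k(W)\ge2$ for all $k<j$, and*
$$n-2r=\sum_{k<j}\big(d_k(W)-2\big)+s\big(|Q|-2\big)+2\big(s-(r-j-1)\big).\tag{1}$$

*Proof.* (a) Since $d_j=1$, the involution $\rho_j$ fuses two $G_{<j}$-orbits and preserves all the others. The fused orbits must be $P$ and $Q$. The union of their translates is therefore $G$-invariant, so it is $\Omega$. Finally, $G_{\le j}$ has $s+1$ orbits, which gives the formula for $s$.

(b) All orbits outside $W$ are now translates of $Q$, so $d_k=d_k(W)+s\,d_k(Q)$ for $k<j$. As $d_k(P)\ge1$, the equality $d_k(W)=1$ would give $d_k(Q)=0$ and $d_k=1$, contrary to the choice of $j$. Equation (1) is a rearrangement of $n=2+\sum_{k<j}d_k(W)+s|Q|$. ∎

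### Joins

Let $\Gamma'$ and $\Gamma''$ be strings on $\Omega'$ and $\Omega''$. Suppose that $\Omega'\cap\Omega''=\{v\}$, where $v$ is a right root of $\Gamma'$ and a left root of $\Gamma''$. Extend all the involutions trivially to $\Omega'\cup\Omega''$ and concatenate the two sequences. The result is a string, the *join* $\Gamma'*\Gamma''$. The quantities $n-1$, $r$ and $\delta$ are additive under joins.

A *cut* of $\Gamma$ is an index $c$, with $0<c<r$, such that $\operatorname{supp}G_{<c}$ and $\operatorname{supp}G_{\ge c}$ have exactly one common point. By transitivity they always have at least one. A string with no cut is *indecomposable*.

The join is the vertex-gluing operation of Cunningham and Mixer [4]; see also [7] and the perfect splits of [2]. The decomposition in (a) and the identification of $G$ in (b) below are essentially in [4, §3].

**Lemma 2.3.** *Let $c$ be a cut of $\Gamma$.*

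*(a) We have $\Gamma=\Gamma'*\Gamma''$ with $\Gamma'$ of rank $c$. The string $\Gamma$ is minimal if and only if $\Gamma'$ and $\Gamma''$ are.*

*(b) If $\Gamma$ is even, then $G=\mathrm{Alt}(\Omega)$, and $\Gamma$ is independent if and only if it is minimal.*

*Proof.* Put $\Omega'=\operatorname{supp}G_{<c}$ and $\Omega''=\operatorname{supp}G_{\ge c}$, and let $v$ be their common point.

(a) A $G_{<c}$-orbit in $\Omega'$ missing $v$ would be $G$-invariant. So $G_{<c}$ is transitive on $\Omega'$, and likewise $G_{\ge c}$ is transitive on $\Omega''$. Two permutations whose supports share exactly one point have a 3-cycle as their commutator. Hence $v$ is moved by $\rho_{c-1}$ and $\rho_c$ only, and $\Gamma$ is a join.

For $k<c$, the $G_k$-orbit of $v$ is the union of $\Omega''$ and the orbit of $v$ under $\langle\rho_i:i<c,\ i\ne k\rangle$. This and the dual statement prove the assertion about minimality.

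(b) The commutator $[\rho_{c-1},\rho_c]$ is a 3-cycle on $\{v\rho_{c-1},v,v\rho_c\}$. The supports of its $G_{<c}$-conjugates cover $\Omega'$ and all contain $v\rho_c$. The supports of its $G_{\ge c}$-conjugates cover $\Omega''$ and all contain $v\rho_{c-1}$. These supports form a connected hypergraph on $\Omega$, so the 3-cycles generate $\mathrm{Alt}(\Omega)$.

Minimal strings are independent. Conversely, let $\Gamma$ be independent. For $0<k<r-1$, one of the nontrivial normal subgroups $G_{<k}$, $G_{>k}$ of $G_k$ fixes $v$, so $G_k$ is intransitive. As $\Gamma''$ is even, $c\le r-2$. If $G_{r-1}$ were transitive, then $(\rho_0,\dots,\rho_{r-2})$ would be an even string with a cut. This would give $G_{r-1}=\mathrm{Alt}(\Omega)$, contradicting independence. Dually, $G_0$ is intransitive. ∎

Since $v$ is moved only by $\rho_{c-1}$ and $\rho_c$, the cuts of $\Gamma$ other than $c$ correspond exactly to the cuts of $\Gamma'$ and $\Gamma''$. So every string has a unique factorization $\Gamma_1*\dots*\Gamma_m$ into indecomposable strings. Every factor but the first has a left root, and every factor but the last has a right root.

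## 3. Strings with a root

We need the following four even strings.

| | $n$ | $r$ | $\delta$ | $\rho_0;\ \rho_1;\ \dots$ |
|---|---|---|---|---|
| $\mathsf A$ | 5 | 2 | 2 | (1 2)(3 4); (2 3)(4 5) |
| $\mathsf B$ | 6 | 3 | 0 | (1 2)(3 4); (2 3)(4 5); (3 4)(5 6) |
| $\mathsf C$ | 6 | 3 | 0 | (1 2)(5 6); (2 3)(4 5); (3 4)(5 6) |
| $\mathsf E$ | 11 | 5 | 5 | (1 2)(3 4); (2 3)(4 5); (3 4)(5 6)(7 8)(10 11); (6 7)(8 9); (7 10)(8 11) |

All four are indecomposable. They are minimal, because each $G_k$ preserves a proper initial segment of $\{1,\dots,n\}$. Each has $1$ as its unique left root. The strings $\mathsf A$ and $\mathsf B$ are isomorphic to their duals, whereas $\mathsf C$ has no right root. The examples in [1, Table 1] are joins of copies of $\mathsf A$ and $\mathsf B$.

**Proposition 3.1.** *Let $\Gamma$ be a minimal indecomposable string with a left root.*

*(a) We have $n\ge2r$.*

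*(b) If $\Gamma$ is even and $n=2r$, then either $\Gamma$ is isomorphic to $\mathsf B$ or $\mathsf C$, or $r$ is odd, $r\ge5$, and $\Gamma$ has no right root.*

*Proof.* Take the left root $x$ as base point. We use throughout that $G_{>k}$ fixes $O_k$ pointwise. If all $d_k\ge2$, then $n\ge2r+1$ and there is nothing to prove. Otherwise we use the notation of Lemma 2.2, part (b) of which applies.

(a) If $j=r-1$, then $s=0$ and (1) gives $n\ge2r$. Let $j<r-1$. If $|Q|=1$, then $\operatorname{supp}G_{\le j}=W$ while $\operatorname{supp}G_{>j}$ misses $P$, so $j+1$ is a cut. Hence $|Q|\ge2$, and (1) again gives $n\ge2r$.

(b) Since $\rho_0$ is even, $j\ge1$. By (1),
$$d_k(W)=2\ \text{ for } k<j,\qquad |W|=2j+2,\qquad s=r-j-1,$$
and $|Q|=2$ unless $j=r-1$. The $r-j$ nonempty sets $R_k=O_{k+1}\setminus O_k$, for $j\le k<r$, must be the $r-j$ translates of $Q$. For $k>j$, the involution $\rho_k$ fixes $O_{k-1}$ pointwise and does not preserve $O_k$, so it interchanges $R_{k-1}$ and $R_k$.

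There are exactly two $0$-edges in $W$. Call them $O_1=\{x,x'\}$ and $\{y,z\}$. For $2\le k\le j$, the involution $\rho_k$ fixes $x$ and $x'$, and so preserves $\{y,z\}$.

**Case I: $x'\rho_1\in\{y,z\}$, say $x'\rho_1=y$.**

Suppose that $\rho_1$ fixes $z$. Then $\{x,x',y,z\}$ is $G_{\le j}$-invariant, so it equals $W$. Thus $j=1$, and $\rho_0$ has $r$ edges. The involution $\rho_1$ has one edge in $W$ and preserves each of $R_2,\dots,R_{r-1}$. It commutes with $G_{>2}$, which permutes these sets transitively. So $\rho_1$ has $1$ or $r-1$ edges, and one of $\rho_0,\rho_1$ is odd. This is a contradiction.

Hence $z'=z\rho_1$ is a fifth point, $O_2=\{x,x',y,z,z'\}$, and $j\ge2$. Since $d_0(W)=d_1(W)=2$, the group $G_{<2}$ fixes $W\setminus O_2$ pointwise. In particular it is trivial on $Q$ and on its translates, so $\operatorname{supp}G_{<2}=O_2$.

Now $\rho_2$ must move $z'$ out of $O_2$. As $2$ is not a cut, $\rho_2$ also interchanges $y$ and $z$. Thus $\rho_0,\rho_1,\rho_2$ induce $\mathsf B$ on $O_3$. If $j=2$, then $|Q|=1$, so $r=3$ and $\Gamma\cong\mathsf B$.

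Let $j\ge3$. Since $d_2(W)=2$ and $d_2(O_3)=1$, there is exactly one $2$-edge in $W\setminus O_3$, and so there are three in $W$. Being even, $\rho_2$ acts nontrivially outside $W$, and hence on $Q$. Therefore $j<r-1$, and $Q$ is the unique $2$-edge in $W\setminus O_3$.

If $j\ge4$, then $\rho_j$ commutes with $\rho_2$ and preserves $W\setminus O_3$. It then preserves $Q$, which is impossible. So $j=3$ and $r\ge5$. The number of $2$-edges is $3+s=r-1$, so $r$ is odd. Finally, $G_{<3}$ has no fixed point, so there is no right root.

**Case II: $x'\rho_1\notin\{y,z\}$.**

Put $Y_k=y^{G_{<k}}$. We claim that, for $1\le k\le j$, the group $G_{<k}$ has exactly two nontrivial orbits in $W$, namely $O_k$ and $Y_k$, and that both have size $k+1$.

This holds for $k=1$. Assume it up to some $k<j$. For $k<i\le j$, the involution $\rho_i$ fixes $O_k$ pointwise, and so preserves $Y_k$. Since $G_{\le j}$ is transitive on $W$, some $k$-edge leaves $Y_k$. Some $k$-edge also leaves $O_k$.

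No $k$-edge joins $O_k$ to $Y_k$. For $k=1$ this is the assumption of Case II. For $k\ge2$, the involution $\rho_k$ preserves $O_{k-1}$ and $Y_{k-1}$, so only one $k$-edge leaves each of $O_k$ and $Y_k$. An edge joining them would make $O_k\cup Y_k$ invariant under $G_{\le j}$, although $2k+2<|W|$.

So $\rho_k$ attaches a fixed point of $G_{<k}$ to each of $O_k$ and $Y_k$. This accounts for $d_k(W)=2$ and proves the claim.

It follows that $Q=Y_j$. The assumption of Case II then excludes $j=1$. So $|Q|=j+1\ge3$, whence $j=r-1$ and $W=\Omega$.

Now $\rho_j$ fixes $O_{j-1}$ pointwise and preserves $Y_{j-1}$, and only two points lie outside these sets. Being even, $\rho_j$ acts nontrivially on $Y_{j-1}$. By (F2) and (F3), $j=2$. Thus $\rho_2$ interchanges $y$ with $z$ and interchanges the two remaining points, so $\Gamma\cong\mathsf C$. ∎

**Corollary 3.2.** *Let $\Gamma$ be an even, minimal, indecomposable string with a left root. Then:*

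*(a) $\delta(\Gamma)\in\mathcal D$ and $\delta(\Gamma)\ge r-3$.*

*(b) If $\delta(\Gamma)=0$, then $\Gamma$ is isomorphic to $\mathsf B$ or $\mathsf C$.*

*(c) If $\delta(\Gamma)=2$ and $\Gamma$ also has a right root, then $\Gamma\cong\mathsf A$.*

*Proof.* We have $\delta=(r-3)+3(n-2r)$, with $r\ge2$ and $n\ge2r$. If $n=2r$, apply Proposition 3.1(b). If $n\ge2r+2$, then $\delta\ge5$.

If $n=2r+1$, then $\delta=r$. The only even string of degree $5$ and rank $2$ is $\mathsf A$, so it remains to exclude $(n,r)=(7,3)$. In that case each generator has two edges, so the six edges form a tree on the seven points. But the supports of $\rho_0$ and $\rho_2$ must meet. As these involutions commute, their edges contain a double edge or a 4-cycle, a contradiction. ∎

## 4. Indecomposable strings in general

**Proposition 4.1.** *Let $\Gamma$ be an even indecomposable string with a base point, and suppose that $n\le2r+1$.*

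*(a) If $G_0$ is intransitive, then $n\ge2r$.*

*(b) If $\kappa=(\rho_0\rho_1)^2\ne1$, then $G$ contains a small permutation.*

*Proof.* The number $d_0$ is even and positive. If $d_0\le3$, then $\rho_0$ is small.

If $d_k\ge2$ for all $k\le r-2$, then $n\ge2r-2+d_0$, which gives both statements. So we may use the notation of Lemma 2.2, with $1\le j\le r-2$ and $s\ge1$.

**Case 1: $|Q|\ge2$ and $j=1$.**

All orbits of $\langle\rho_0\rangle$ have size $2$, so $n=2(s+2)\ge2r$. Also, $\kappa$ moves only points of the 4-set $W$.

**Case 2: $|Q|\ge2$, $j\ge2$, and $G_{>j}$ preserves $P$.**

All terms on the right of (1) are nonnegative, which proves (a). Their sum is at most $1$, so $d_0(W)\le3$ and $d_0(W)+d_1(W)\le5$.

If $\rho_0$ is trivial on $Q$, then $d_0=d_0(W)\le3$ and we are done. So assume that $\rho_0$ is nontrivial on $Q$. If $|Q|\ge3$, then (1) forces $|Q|=3$, $s=1$ and $d_0(W)=2$. This gives $d_0=3$, which is impossible.

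Hence $Q$ is a $0$-edge. It follows that $\kappa$ moves only points of $P$, and that $d_0(P)+d_1(P)\le4$. As $\kappa$ is trivial on $G_{<2}$-orbits of size at most $2$, it moves at most five points unless the nontrivial $G_{<2}$-orbits in $P$ are exactly two orbits of size $3$. In that event $j\ge3$, so $\rho_j$ centralizes $G_{<2}$. Then $Q\rho_j$ is a $G_{<2}$-orbit of size $2$ in $P$, a contradiction.

**Case 3: $|Q|\ge2$, $j\ge2$, and $G_{>j}$ does not preserve $P$.**

We show that this case cannot occur. Some translate $P'$ of $P$ lies outside $W$. This is clear unless $Q$ is a translate of $P$, and in that event every $G_{<j}$-orbit is one. There are $s$ orbits of $G_{<j}$ besides $P$ and $P'$, so
$$2r+1\ge n\ge2|P|+2s\ge2(j+1)+2(r-j-1)=2r.$$
Hence $|P|=j+1\ge3$, $s=r-j-1$, and $d_k=1$ for all $k>j$. Moreover, these $s$ orbits have size $2$, with at most one exception of size $3$.

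Suppose $s=1$. Each $\rho_k$ with $k<j$ is even on $P\cup P'$, hence even on $Q$, and hence trivial on $Q$ because $|Q|\le3$. This is absurd. So $s\ge2$. Some orbit therefore has size $2$, and so $|Q|=2$.

The group $G_{>j+1}$ centralizes $G_{\le j}$. It preserves $W$, which is the only $G_{\le j}$-orbit that is not a $G_{<j}$-orbit, and so it preserves both $P$ and $Q$. Hence $\rho_{j+1}$ moves $P$ out of $W$. Since $d_{j+1}=1$, it must preserve $Q$.

Thus $Q$ has no other translate, and all orbits outside $W$ are translates of $P$. This forces $s=2$ and $|P|=3$, so $j=2$ and $r=5$. By (F3), (F2) and (F1), the involution $\rho_4$ fixes $P$, and hence $W$, pointwise. As $d_4=1$, it interchanges the two orbits of size $3$ outside $W$. So $\rho_4$ is odd, a contradiction.

**Case 4: $Q=\{v\}$.**

Put $u=v\rho_j$, $X=\operatorname{supp}G_{<j}$ and $Y=\Omega\setminus X$. By Lemma 2.2, $X$ is the union of the translates of $P$. Let $p$ be their number. Also $Y=v^{G_{>j}}$, and $\rho_j$ fixes $Y\setminus\{v\}$ pointwise.

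The $j$-edge $\{u,v\}$ is the only edge between $X$ and $Y$; it is a *split* in the terminology of [2]. Consequently $\rho_i$ fixes $u$ and $v$ whenever $|i-j|>1$.

Let $h$ be the largest index such that $\rho_h$ moves a point of $X$. As $j+1$ is not a cut, $h>j$. We claim that
$$p\ge h-j,\tag{2}$$
and that
$$p\ge r-j\qquad\text{or}\qquad |Y|\ge2r-h-j-1.\tag{3}$$

For $j<k\le r$, let $X_k$ and $Y_k$ be the orbits of $u$ and $v$ under $\langle\rho_i:i<k,\ i\ne j\rangle$. Each $X_k$ is a union of translates of $P$. By (F1), $G_{>k}$ fixes $X_k$ and $Y_k$ pointwise. So $X_{k+1}=X_k$ implies $X_k=X$ and $k\ge h$. This proves (2). Similarly, $Y_{k+1}=Y_k$ implies $Y_k=Y$.

The group $G_{<r-1}$ is intransitive and contains $\rho_j$. So $X_{r-1}\ne X$ or $Y_{r-1}\ne Y$. In the first case $X_{j+1}\subsetneq\dots\subsetneq X_r$, and $p\ge r-j$.

In the second case $Y_{j+1}\subsetneq\dots\subsetneq Y_r$. The restrictions of $\rho_{j+1},\dots,\rho_{r-1}$ to $Y$ then form a minimal string $\Gamma'$ with left root $v$. We keep the original indices for $\Gamma'$. If $c>h$, then $\operatorname{supp}G_{\ge c}$ lies in $Y\setminus\{v\}$, where $G_{\le j}$ acts trivially. So a cut $c>h$ of $\Gamma'$ would be a cut of $\Gamma$.

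The last indecomposable factor of $\Gamma'$ therefore has indices $c,\dots,r-1$ for some $c$ with $j+1\le c\le h$. By Proposition 3.1(a), its domain has at least $2(r-c)$ points. This domain meets $Y_c$ in one point, and $|Y_c|\ge c-j$. Hence $|Y|\ge2r-c-j-1$, which proves (3).

*Subcase 4a: $p=1$.* By (2), $h=j+1$. By (F1), $\rho_{j+1}$ has no fixed point on $P$, so $|P|$ is even. The choice of $j$ gives
$$|P|=1+\sum_{k<j}d_k\ge d_0+2j-1,$$
and so $|P|\ge d_0+2j$. Since $r-j\ge2$, (3) gives $|Y|\ge2r-2j-2$. Thus $n\ge2r-2+d_0$, and both statements follow.

From now on let $p\ge2$, and write $|P|=j+1+e$ with $e\ge0$. We have $n=p|P|+|Y|$. In the first alternative of (3), use $|Y|\ge1$ and $r\le p+j$. In the second, use $h\le p+j$. Either way we obtain
$$n\ge2r-1+pe+(p-2)(j-1).\tag{4}$$

*Subcase 4b: $p\ge2$ and $e\ge1$.* By (4), $n=2r+1$, $p=2$ and $e=1$. In particular (a) holds.

For $1\le k<j$, the set $P\cap\operatorname{supp}G_{<k}$ is nonempty, misses $u$, and is invariant under every $\rho_i$ with $i<j$ and $i\ne k$. So it is not $\rho_k$-invariant, and $P\cap\operatorname{supp}G_{\le k}$ is strictly larger. Therefore
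$$j+2=|P|\ge2d_0(P)+j-1.$$
Hence $d_0(P)=1$ and $d_0=2$, which proves (b).

*Subcase 4c: $p\ge2$ and $e=0$.* Here $|O_k|=k+1$ for all $k\le j+1$, and each translate of $P$ contains exactly one $0$-edge. Being even, $\rho_j$ has an edge $f\ne\{u,v\}$. This edge lies in a translate $Pg$, with $g\in G_{>j}$.

If $j=1$, then $f=Pg$ is also a $0$-edge. If $j\ge2$, then $Pg$ consists of the nontrivial $G_{<j-1}$-orbit $O_{j-1}g$ and one fixed point of $G_{<j-1}$. As $\rho_j$ centralizes $G_{<j-1}$, the edge $f$ lies in $O_{j-1}g$, and $\rho_j$ preserves this orbit. By (F2) and (F3), $j=2$, and again $f$ is also a $0$-edge.

So $j\le2$, and some $0$-edge lies inside a $G_0$-orbit. The subgroup $G_{>j}$ of $G_0$ permutes the $0$-edges transitively. Hence every $0$-edge lies inside a $G_0$-orbit, and $G_0$ is transitive. So (a) holds vacuously.

Finally, $G_{\le j}$ induces $\mathrm{Sym}(j+2)$ on $W$ by (F3), and its other orbits have at most $j+1$ points. As $j\in\{1,2\}$, the $j$-th derived subgroup of $G_{\le j}$ is nontrivial and moves only points of $W$. Since $|W|\le4$, this proves (b). ∎

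## 5. High rank forces a cut

The next lemma counts steps between blocks and within blocks, in the spirit of Whiston [8].

**Lemma 5.1.** *Let $1=K_0\le\dots\le K_l$ be permutation groups whose orbits $x^{K_i}$ increase strictly. Suppose that $K_l$ preserves a set $X\ni x$ and a partition of $X$ into $m$ parts of size $w$. Then $l\le m+w-2$. If the parts are orbits of a group centralizing $K_l$, then $l\le m-1+\log_2w$.*

*Proof.* The orbit $x^{K_i}$ meets some number $\alpha_i$ of parts, each in the same number $\beta_i$ of points. Both sequences are nondecreasing, with $1\le\alpha_i\le m$ and $1\le\beta_i\le w$. At each step at least one of them increases. This gives the first bound.

In the second situation, let $\Delta$ be the part containing $x$. By (F1), the stabilizer of $\Delta$ in $K_i$ induces on $\Delta$ a semiregular group, whose order is $\beta_i$. Hence $\beta_i$ divides $\beta_{i+1}$, and the sequence $(\beta_i)$ increases at most $\log_2w$ times. ∎

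**Proposition 5.2.** *If $n\ge13$, then every SGGI for $\mathrm{Alt}(n)$ of rank $r>n/2$ has a cut.*

*Proof.* Suppose that $\Gamma$ is an indecomposable counterexample. Since $G=\mathrm{Alt}(n)$ is nonabelian and simple, consecutive generators do not commute.

If $G_0$ and $G_{r-1}$ are both intransitive, then Lemma 2.1(b) and Proposition 4.1(a) give $n\ge2r$, a contradiction. Passing to the dual if necessary, we may therefore assume that $G_{r-1}$ is transitive.

Let $t\le r-1$ be least such that $H=G_{<t}$ is transitive. By Lemma 2.1(b), the string $(\rho_0,\dots,\rho_{t-1})$ has a base point $x$.

**Step 1: we have $r\le t+2$.**

Suppose that $e=r-t-1\ge2$. The group $G_{>t}$ centralizes $H$, so it is semiregular. Let $z$ be its order. The even involution $\rho_{r-1}$ has no fixed point, so $4\mid n$. Thus $n\ge16$ and $r\ge n/2+1$.

Independence and $\rho_{t+1}\rho_{t+2}\ne\rho_{t+2}\rho_{t+1}$ give $z\ge6\cdot2^{e-2}>2^e$. Lemma 5.1, applied to the orbits of $G_{>t}$, gives $t\le n/z-1+\log_2z$. Using convexity in $\log z$ on the range $6\le z\le n$, we get
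$$r<\frac nz+2\log_2z\le\max\Big\{\frac n6+2\log_26,\ 1+2\log_2n\Big\}\le\frac n2+1.$$
This is a contradiction.

**Step 2: we have $r=t+1$, and $H$ has no blocks of size $2$.**

Suppose not. If $r=t+2$, put $\tau=\rho_{t+1}$. Then $\tau$ has no fixed point, so $4\mid n$ and $t\ge n/2-1$. If $r=t+1$, let $\tau$ interchange the two points of every block in a system of blocks of size $2$. Then $n$ is even and $t\ge n/2$.

In both cases $\tau$ is a fixed-point-free involution centralizing $H$. It does not commute with $\sigma=\rho_t$, since otherwise it would centralize $G$.

The group $K=G_{<t-1}$ centralizes $D=\langle\sigma,\tau\rangle$. Let $X=x^{KD}$. The $D$-orbits in $X$ are permuted transitively by $K$ and have a common even size $w$. By Lemma 5.1,
$$t\le |X|/w+\log_2w.$$
If $w\ge4$, then, since $n\ge14$, convexity gives
$$t\le\max\{n/4+2,\ 1+\log_2n\}<n/2-1,$$
which is false. So $w=2$, and on $X$ the involution $\sigma$ is either trivial or equal to $\tau$.

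Hence $\sigma$ and $\tau$ fail to commute on $\Omega\setminus X$. This set has even size, so it has at least four points. We obtain
$$t\le|X|/2+1\le n/2-1.$$
It follows that $r=t+2$, $4\mid n$ and $|X|=n-4$. Thus $\sigma$ is even on $X$. On the remaining four points $\sigma$ does not commute with the double transposition induced by $\tau$, so it is a transposition there. Hence $\sigma$ is odd, a contradiction.

**Step 3: the group $H$ has two blocks of size $n/2$.**

We now have $n\le2t+1$. If $H$ is primitive, then $H=\mathrm{Alt}(n)$. This follows from Lemma 2.3(b) when $(\rho_0,\dots,\rho_{t-1})$ has a cut, and from Proposition 4.1(b) and Jordan's theorem otherwise. But $H=\mathrm{Alt}(n)$ contradicts independence.

So $H$ has $m\ge2$ blocks of some size $w\ge3$. Lemma 5.1 gives $mw\le2t+1\le2m+2w-3$, that is, $(m-2)(w-2)\le1$. As $n\ne9$, we get $m=2$, and then $t=w$.

**Step 4: the final contradiction.**

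We show that $\sigma=\rho_t$ permutes the two blocks. Since $G=\langle H,\sigma\rangle$ is primitive, this will finish the proof.

Some generator of $H$ interchanges the blocks and so has $w$ edges. Hence $w$ is even. Put $K=G_{<t-1}$ and $O=x^K$, and recall that $\sigma$ centralizes $K$. Since $t=m+w-2$, in the proof of Lemma 5.1 the sum $\alpha_i+\beta_i$ increases by exactly $1$ at each step. So either $O$ is a block, or $O$ has $w-1$ points in each block.

In the first case $O\sigma$ is a $K$-orbit of size $w$. It is therefore $O$ or its complement, as required.

In the second case $O$ is the only $K$-orbit of size $n-2$, so $\sigma$ preserves it. Being even, $\sigma$ is nontrivial on $O$, and so it has no fixed point on $O$ by (F1). Its number of edges in $O$ is then $w-1$, which is odd. So $\sigma$ also interchanges the two points outside $O$, which lie in different blocks.

The blocks divide $O$ into two halves of odd size $w-1$. This partition and its image under $\sigma$ are both $K$-invariant. If they were different, their common refinement would divide $O$ into four equal parts, but $4$ does not divide $2(w-1)$. So $\sigma$ permutes the halves. As it has no fixed point on $O$, it interchanges them. Hence $\sigma$ interchanges the two blocks. ∎

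## 6. Proofs of the theorems

**Proof of Theorem 2.** By Proposition 5.2 and Lemma 2.3, an SGGI of rank $r>n/2$ for $\mathrm{Alt}(n)$ is a join of at least two even, minimal, indecomposable strings. Conversely, by Lemma 2.3, every such join is independent and generates the alternating group.

Each factor has a root. By Corollary 3.2 and its dual, the defects of the factors lie in $\mathcal D$. They sum to $\delta$, so at most $\delta/2$ of them are positive. A factor of defect $0$ that is neither first nor last has both a left and a right root, so it is isomorphic to $\mathsf B$. ∎

**Proof of Theorem 1.** Put $\delta=3(n-1)-5r$.

Suppose that $\mathrm{Alt}(n)$ has an SGGI of rank $r$. Then $r\ge3$, because $\mathrm{Alt}(n)$ is neither cyclic nor dihedral. If $r\le n/2$, then $\delta\ge n/2-3>3$, so $\delta\in\mathcal D$. If $r>n/2$, the preceding proof expresses $\delta$ as a sum of elements of $\mathcal D$, so again $\delta\in\mathcal D$.

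Conversely, let $r\ge3$ and $\delta\in\mathcal D$. If $r<(n-1)/2$, then [6] provides a string C-group of rank $r$. Otherwise $b=2r-(n-1)\ge0$. Write $\delta=2a+5\varepsilon$, with $a\ge0$ and $\varepsilon\in\{0,1\}$. Form the join of $a$ copies of $\mathsf A$, then $b$ copies of $\mathsf B$, then $\varepsilon$ copies of $\mathsf E$.

The pair $\big(3(n-1)-5r,\ 2r-(n-1)\big)$ is additive under joins and determines $n$ and $r$. It takes the values $(2,0)$, $(0,1)$ and $(5,0)$ on $\mathsf A$, $\mathsf B$ and $\mathsf E$. So our join has degree $n$ and rank $r$. It has at least two factors because $n\ge13$. By Lemma 2.3 it is an SGGI for $\mathrm{Alt}(n)$.

Finally, for $n\equiv0,1,2,3,4\pmod5$, the least element of $\mathcal D$ congruent to $3(n-1)$ modulo $5$ is $2,0,8,6,4$ respectively. As $\mathcal D+5\subseteq\mathcal D$, the ranks are exactly $3,\dots,\mu(n)$. ∎

**Proof of Theorem 3.** An SGGI of maximal rank has defect $2a$. We have $\mu(n)>n/2$ for all large $n$, and for all $n\ge16$ when $a=0$. By Theorem 2 and uniqueness of factorization, $N(n)$ counts the admissible sequences of isomorphism types of factors, with their gluing points marked.

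By Corollary 3.2(a), a factor of defect at most $8$ has rank at most $11$, and hence bounded degree. So only finitely many types of factor occur.

Fix the two end factors and the ordered list of the $k$ interior factors other than $\mathsf B$, with total defect $2a$. There are boundedly many such choices. The defect determines the degree modulo $5$, so for large $n$ each choice is completed to degree $n$ by a unique number $b=n/5+O(1)$ of interior copies of $\mathsf B$. These can be inserted in $\binom{b+k}{k}$ ways.

By Corollary 3.2, $k\le a$. Equality holds exactly when all $k$ listed factors are $\mathsf A$ and both end factors have defect $0$. In that case the last factor is $\mathsf B$ or $\mathsf C$, the first is $\mathsf B$ or the dual of $\mathsf C$, and all gluing points are uniquely determined. This gives four choices.

If $a=0$, these are the only choices, and each occurs for every $n\ge16$, so $N(n)=4$. If $a>0$, they contribute $\frac4{a!}(n/5)^a+O(n^{a-1})$, and all other choices contribute $O(n^{a-1})$. ∎
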